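\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}

\newcommand{\VC}{\operatorname{VC}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\G}{\mathcal G}
\newcommand{\dB}{d_B}
\newcommand{\dbr}{d_{\mathrm{br}}}
\newcommand{\DIST}{\textup{\textsc{Dist}}}

\title{A short geometric proof that braid-move,\\ higher Bruhat, and mutation distances are NP-hard}
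\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marc recently associated with every graph $G$ two wiring diagrams whose braid-move distance exceeds their Hamming
distance by twice the vertex cover number of $G$. He deduced that distances are NP-hard to compute in higher Bruhat
orders and in mutation graphs of oriented matroids. We give a shorter proof of these results. The two diagrams are
read off from planar point sets with the same abscissae, in which a vertex is three collinear points and an edge is a
midpoint. The lower bound follows from the order of six crossings on one wire, and the upper bound from moving the
points vertically at constant speed. Multiplying the heights of the points by a polynomial carries the exact distance
formula to every fixed rank, so no amplification is needed there.
\end{abstract}

\section{Introduction}

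\paragraph{Wiring diagrams and braid moves.}
A reduced word of the longest permutation $w_0\in S_m$ can be drawn as a \emph{wiring diagram}. There are $m$ wires,
numbered downwards at their left ends. The letter $\sigma_i$ crosses the wires in positions $i$ and $i+1$, and each
pair of wires crosses once. The \emph{braid-move distance} $\dbr$ of two such words is the smallest number of
replacements $\sigma_i\sigma_{i+1}\sigma_i\leftrightarrow\sigma_{i+1}\sigma_i\sigma_{i+1}$ that turn one into the
other, when commuting letters may be exchanged for free.

Give the wires $a<b<c$ the sign $+$ if their crossings come in the order $ab,ac,bc$, and the sign $-$ if they come in
the reverse order. This defines the \emph{sign map} of the word. Let $D$ be the set of triples on which the sign maps
of two words disagree. A braid move changes one sign, so $\dbr\ge|D|$. The number $|D|$ is the \emph{Hamming distance}
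and $\dbr-|D|$ is the \emph{excess}.

\paragraph{Flip distance.}
Flip distance is known to be NP-hard for several kinds of triangulations~\cite{AMP,LP,Pilz}; see also the
preprint~\cite{Dorfer}. Alves Radtke et al.~\cite[Question~5]{Radtke} asked about its complexity for marked pseudoline
arrangements, where it coincides with $\dbr$. Pairs with positive excess had been found by Felsner and
Weil~\cite{FW00} and by Bodini, Fernique, Rao and R\'emila~\cite{BFRR}. Marc~\cite{Marc} answered the question, and
his is the only earlier proof we know of. Theorems A, B and C below are his main results. We prove all three anew.

\paragraph{Results for wiring diagrams.}
Throughout, $G$ is a graph on $[n]=\{1,\dots,n\}$ with edge set $E$, and $\VC(G)$ is its vertex cover number.

\begin{mainA}
Put $m=3n+|E|$. A polynomial-time algorithm produces from $G$ two reduced words of $w_0\in S_m$ with
\[
|D|=3n(m-3)+6|E|\qquad\text{and}\qquad \dbr=|D|+2\VC(G).
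\]
\end{mainA}

\begin{mainB}
It is NP-complete to decide whether two given objects are at distance at most $K$, with $K$ in binary, for
\textup{(i)} reduced words of $w_0$ under braid moves, \textup{(ii)} elements of the higher Bruhat order $B(m,2)$
under flips, \textup{(iii)} marked pseudoline arrangements under triangle flips, and \textup{(iv)} rhombic tilings of
the regular $2m$-gon under flips. For some $\eta>0$ it is NP-hard to approximate the excess within a factor $1+\eta$.
\end{mainB}

\paragraph{Oriented matroids.}
The \emph{mutation graph} $\G_{M,r}$ joins two uniform oriented matroids of rank $r$ on $M$ elements when they have
chirotopes that differ on a single basis. The problem $\DIST_r$ asks, for two chirotopes given as tables of signs and
an integer $K$, whether their oriented matroids are at distance at most $K$ in this graph.

\begin{mainC}
For $n\ge3$, adding the line at infinity to the diagrams of Theorem~A gives two vertices of $\G_{m+1,3}$ at distance
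$|D|+2\VC(G)$. The problem $\DIST_3$ is NP-complete for binary $K$. For each fixed $r\ge4$, $\DIST_r$ is NP-hard, and
it is NP-complete for unary $K$. These complexity statements also hold with corank $r$ in place of rank $r$. For each
fixed $k\ge2$, flip distance in the higher Bruhat orders $B(M,k)$ is NP-complete for binary $K$.
\end{mainC}

\paragraph{Ideas.}
We keep Marc's plan of three wires for each vertex and one for each edge, and we keep his seven-wire gadget. The
change is that the gadget is given coordinates. A vertex becomes three collinear points on a short, steep segment, and
an edge becomes the midpoint of the centres of two such segments. The segments descend in the first configuration and
ascend in the second. The same few triples are collinear in both, and their signs may be prescribed freely.

For the signs we prescribe, the order of crossings along the wire of an edge cannot change until one of five collinear
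triples is flipped. This gives the lower bound. Once the triples of a vertex cover are flipped, the prescribed signs
can be realized by a small vertical perturbation. Linear interpolation between the two perturbed configurations then
changes no sign twice. This gives the upper bound.

In~\cite{Marc} the two words come from a sweep of bundles of wires and its blow-up. The upper bound there rests on the
packet criterion, on three tabulated sequences of thirty flips, and on a case analysis for moving triangles through
the word. Higher ranks use Rambau's expansion~\cite{Rambau} and an estimate for the amplified excess. None of these
steps is needed here, and the excess is exactly $2\VC(G)$ in every rank (Theorem~\ref{thm:higher}).

The tools are old. Varying heights over fixed abscissae leads to the discriminantal arrangements of Manin and
Schechtman~\cite{MS}, whose zonotope graphs Felsner and Ziegler~\cite{FZ} studied inside higher Bruhat orders. Signs
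of divided differences were used by Eli\'a\v s and Matou\v sek~\cite{EM}, and local orders go back to Goodman and
Pollack~\cite{GP}. The passage to oriented matroids of rank $3$ and the arguments for membership in NP follow
\cite{Marc} and its sources. They are included for completeness, and no result of~\cite{Marc} is assumed.

\paragraph{Organization.}
Part~\ref{part:one} proves Theorems A and B: Section~\ref{sec:prelim} contains the tools, Section~\ref{sec:gadget} the
gadget, Section~\ref{sec:construction} the point sets and Section~\ref{sec:distance} the two bounds.
Part~\ref{part:two} proves Theorem~C.

\part{Wiring diagrams}\label{part:one}

\section{Signotopes and height functions}\label{sec:prelim}

\subsection{Signotopes}

A \emph{sign map} of rank $r$ on a finite ordered set $S$ assigns $+$ or $-$ to each $r$-subset. We abbreviate
$\{a,b,c\}$ to $abc$, and write $D(s,s')$ for the family of sets on which $s$ and $s'$ disagree. To \emph{flip} a set
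is to change its sign, and a \emph{walk} is a sequence of sign maps with one flip in each step. A walk from $s$ to
$s'$ flips each member of $D(s,s')$ an odd number of times and each other set an even number of times. Hence
\begin{equation}\label{eq:count}
\text{a walk that flips $j$ different sets outside $D(s,s')$ has length at least $|D(s,s')|+2j$.}
\end{equation}

The \emph{packet} of an $(r+1)$-set $Q$ is the sequence of the signs $s(Q\setminus z)$, with $z$ running through $Q$
in decreasing order. For $a<b<c<d$ it is $(s(abc),s(abd),s(acd),s(bcd))$. A \emph{signotope} is a sign map in which no
packet changes sign twice. The signotopes of rank $r$, joined by flips, form the graph of the higher Bruhat order
$B(|S|,r-1)$, with distance $\dB$. A walk of signotopes restricts to a walk of signotopes on any subset of $S$; here
and below, repeated terms are dropped. We use the following classical results.

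\begin{theorem}[\cite{MS,Ziegler,FW,Elnitsky}]\label{thm:classical}
\leavevmode
\begin{enumerate}
\item[(a)] Taking sign maps is a bijection from the commutation classes of reduced words of $w_0\in S_m$ to the
signotopes of rank $3$ on $[m]$. Two classes are related by a braid move if and only if their signotopes are related
by a flip.
\item[(b)] The flip graphs of marked arrangements of $m$ pseudolines and of rhombic tilings of the regular $2m$-gon
are isomorphic to $B(m,2)$, again through their sign maps.
\item[(c)] Every signotope of rank $r$ on $S$ is joined to the constant signotope $+$ by a walk of signotopes of
length at most $\binom{|S|}r$.
\end{enumerate}
\end{theorem}

For a signotope $s$ of rank $3$ and $p\in S$, the \emph{local order} at $p$ is defined for $a<b$ in $S\setminus p$ by
\[
a\prec b\ \text{ if }s(pab)=+,\qquad b\prec a\ \text{ if }s(pab)=-.
\]
It is the order in which the wire $p$ meets the other wires, so it is a linear order. Any listing of the crossings
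that respects all local orders gives a word with sign map $s$. Such a word can thus be computed by topological
sorting.

\subsection{Height functions}

Let $S$ be a finite set of real numbers. A \emph{height function} $f\colon S\to\mathbb R$ describes the points
$(a,f(a))$, and we name each point by its abscissa. The \emph{divided difference} of $f$ on $X\subseteq S$ is
\[
\Delta_Xf=\sum_{a\in X}\frac{f(a)}{\prod_{b\in X\setminus a}(a-b)} .
\]
It is linear in $f$. Writing $x$ for the identity function and cancelling the factor $a-z$ in each term, we get
\begin{equation}\label{eq:key}
\Delta_Q\bigl((x-z)f\bigr)=\Delta_{Q\setminus z}f\qquad\text{for }z\in Q .
\end{equation}
For three points,
\begin{equation}\label{eq:slope}
\Delta_{pab}f=\frac{\slope(p,b)-\slope(p,a)}{b-a}.
\end{equation}
This is the orientation determinant of the three points times a nonzero factor that depends only on their abscissae.

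Fix a rank $r$. A \emph{tie} of $f$ is an $r$-set $X$ with $\Delta_Xf=0$; in rank $3$ it is a collinear triple. We
call $f$ \emph{tame} if no $(r+1)$-set contains two ties. A \emph{resolution} of $f$ is a sign map that equals
$\sgn\Delta_Xf$ on each $r$-set $X$ that is not a tie, and is arbitrary on the ties.

\begin{lemma}[breaking ties]\label{lem:ties}
Every resolution of a tame height function is a signotope.
\end{lemma}
\begin{proof}
Let $|Q|=r+1$. By~\eqref{eq:key}, the numbers $\Delta_{Q\setminus z}f$ for $z\in Q$ are values of one affine function
of $z$. At most one of them is zero. So their signs change at most once, whichever sign is given to that zero.
\end{proof}

\begin{lemma}[interpolation]\label{lem:line}
If $f,f'\colon S\to\mathbb R$ have no ties, their resolutions $s,s'$ satisfy $\dB(s,s')=|D(s,s')|$.
\end{lemma}
\begin{proof}
Follow $(1-t)f+tf'$ for $0\le t\le1$. Each $\Delta_X$ is affine in $t$. It therefore changes sign once if
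$X\in D(s,s')$, and it does not vanish otherwise. Two sets $X\ne Y$ can be ties at the same time only if
$\Delta_Xf\cdot\Delta_Yf'=\Delta_Yf\cdot\Delta_Xf'$. This is a nontrivial linear equation in $f'$, because $f'(a)$ has
a nonzero coefficient for $a\in X\setminus Y$. A small perturbation of $f'$ keeps $s'$ and violates all these
equations. The signs then change one at a time, and by Lemma~\ref{lem:ties} we obtain a walk of signotopes of length
$|D(s,s')|$. No walk is shorter, by~\eqref{eq:count}.
\end{proof}

\section{The gadget}\label{sec:gadget}

The hypotheses of the next lemma are read off from the first gadget word of~\cite{Marc}. The lemma takes the place of
the cycle of six forced orders used there.

\begin{lemma}[a frozen wire]\label{lem:frozen}
Let $s$ be a signotope of rank $3$ on $[7]$ with $s(123)=s(567)=+$, whose local order at $4$ is
\[
7\prec1\prec2\prec6\prec5\prec3 .
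\]
A walk of signotopes that starts at $s$ and flips none of $123,567,147,246,345$ never changes this order.
\end{lemma}
\begin{proof}
Consider the first step that changes the order. It reverses a single comparison and the result is again linear, so it
exchanges two neighbours. Exchanging $7,1$ or $2,6$ or $5,3$ is a flip of $147$, $246$ or $345$. Exchanging $1,2$
gives $2\prec1\prec3$, and the packet of $1234$ becomes $(+,-,+,+)$. Exchanging $6,5$ gives $7\prec5\prec6$, and the
packet of $4567$ becomes $(+,-,-,+)$. Both packets change sign twice.
\end{proof}

\section{The construction}\label{sec:construction}

\paragraph{Anchors.}
For a vertex $u$ and an edge $e=uw$, always written with $u<w$, define the \emph{anchors}
\[
q_u=(2^u,L^u),\qquad p_e=\tfrac12(q_u+q_w).
\]
Their abscissae are distinct, by the uniqueness of binary expansions. We choose the integer $L$ so that the only
collinear triples of anchors are the triples $q_u,p_{uw},q_w$.

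To see that this is possible, write each anchor as $\frac12(q_u+q_w)$ with $u\le w$. Three anchors, of which the
middle one has indices $u,w$, are collinear exactly when
\[
L^u+L^w=\lambda(L^{u'}+L^{w'})+(1-\lambda)(L^{u''}+L^{w''}),
\]
where $\lambda\in(0,1)$ is fixed by their abscissae. If this is an identity in $L$, then all the indices lie in
$\{u,w\}$, and the anchors are $q_u,p_{uw},q_w$. Otherwise it has at most $n$ solutions. So a suitable positive
$L\le nm^3+1$ exists and can be found by trial.

\paragraph{Two configurations.}
Let $\delta>0$ be small and let $\omega$ be one of the vectors $(\delta^2,-\delta)$ and $(\delta^2,\delta)$. Keep the
points $p_e$, and replace each $q_u$ by the \emph{block}
\[
X_u=\{u^{-1},u^0,u^1\},\qquad u^i=q_u+i\omega .
\]
The anchor of $u^i$ is $q_u$. Both choices of $\omega$ give the same set $S$ of $m=3n+|E|$ abscissae. Let $f$ be the
height function for $\omega=(\delta^2,-\delta)$, and $f'$ the one for $\omega=(\delta^2,\delta)$.

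For an edge $e=uw$ put $A_e=X_u\cup\{p_e\}\cup X_w$. From left to right its points are
$u^{-1},u^0,u^1,p_e,w^{-1},w^0,w^1$; when $e$ is fixed we call them $1,\dots,7$ (Figure~\ref{fig:edge}). The point
$p_e$ is the midpoint of $u^i$ and $w^{-i}$. We call the triple $\{u^i,p_e,w^{-i}\}$ a \emph{spoke}. It is the
\emph{middle} spoke of $e$ if $i=0$, and an \emph{outer} spoke otherwise.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8,font=\small]
\foreach \ys/\sh in {-1/0,1/9}{
\begin{scope}[xshift=\sh cm,yscale=\ys]
\draw[gray] (-3.3,-1)--(3.3,1) (-3,0)--(3,0) (-2.7,1)--(2.7,-1);
\draw[thick] (-3.3,-1)--(-2.7,1) (2.7,-1)--(3.3,1);
\foreach \px/\py/\lab in {-3.3/-1/1,-3/0/2,-2.7/1/3}{\fill (\px,\py) circle (2pt) node[left]{$\lab$};}
\foreach \px/\py/\lab in {2.7/-1/5,3/0/6,3.3/1/7}{\fill (\px,\py) circle (2pt) node[right]{$\lab$};}
\fill (0,0) circle (2pt) node[above]{$4$};
\end{scope}}
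\end{tikzpicture}
\caption{The points of $A_e$ for $f$ (left) and $f'$ (right), drawn schematically. The blocks are $123$ and $567$, the
middle spoke is $246$, and the outer spokes are $147$ and $345$.}\label{fig:edge}
\end{figure}

\begin{lemma}\label{lem:config}
For small $\delta$, the ties of $f$ and of $f'$ in rank $3$ are exactly the blocks and the spokes, and both functions
are tame. Among the other triples, exactly $3n(m-3)+6|E|$ have opposite signs for $f$ and $f'$.
\end{lemma}
\begin{proof}
If $y=(y_1,y_2)$ is the difference of two distinct anchors, then $y_1\ne0$. So for small $\delta$ the number
$\det(\omega,y)=\pm\delta y_1+\delta^2y_2$ is nonzero and has opposite signs in the two configurations. The blocks are
collinear, and every other triple is of one of three kinds.
\begin{enumerate}
\item It consists of $u^i,u^j$ and a point $a\notin X_u$, with anchor $q$. Then
$\det(u^j-u^i,a-u^i)=(j-i)\det(\omega,q-q_u)$, so the two signs are opposite. There are $3n(m-3)$ such triples.
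\item It is $\{u^i,p_e,w^j\}$ with $e=uw$. Then $\det(u^i-p_e,w^j-p_e)=(i+j)\det(\omega,q_w-p_e)$. The three triples
with $i+j=0$ are the spokes of $e$. For the other six, the two signs are opposite.
\item Its anchors are distinct and not collinear. For small $\delta$ it has the sign of these anchors in both
configurations.
\end{enumerate}
Two ties share at most one point, so no $4$-set contains two of them.
\end{proof}

Each requirement on $\delta$ says that a polynomial in $\delta$ of degree at most $3$ has the sign of its lowest
nonzero term. The coefficients are rationals of polynomial bit length. So a suitable rational $\delta$, and with it
$f$ and $f'$, can be computed in polynomial time.

\begin{definition}\label{def:pair}
Let $s_G$ and $v_G$ be the resolutions of $f$ and $f'$ that take the value $+$ on all blocks and middle spokes, and
the value $-$ on all outer spokes. Put $D=D(s_G,v_G)$.
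\end{definition}

By Lemmas~\ref{lem:ties} and~\ref{lem:config}, $s_G$ and $v_G$ are signotopes, $|D|=3n(m-3)+6|E|$, and no tie belongs
to $D$.

\begin{lemma}\label{lem:edge}
For each edge $e$, every walk of signotopes on $A_e$ from $s_G|_{A_e}$ to $v_G|_{A_e}$ flips a triple outside $D$.
\end{lemma}
\begin{proof}
By~\eqref{eq:slope}, the local order of $s_G$ at $4$ sorts the other points by the slope of the line joining them to
$4$, and the signs of the spokes decide between equal slopes. For $f$ the block $567$ lies to the right of $4$ and
descends steeply. So the spokes have increasing slopes in the order $147,246,345$. Their signs $-,+,-$ give
$7\prec1$, $2\prec6$ and $5\prec3$. Thus $s_G|_{A_e}$ satisfies the hypotheses of Lemma~\ref{lem:frozen}. The triple
$124$ is of the first kind in the proof of Lemma~\ref{lem:config}, so $v_G$ has a different local order at $4$. Hence
the walk flips one of the five triples in Lemma~\ref{lem:frozen}, and these are ties.
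\end{proof}

\section{Braid-move distance}\label{sec:distance}

\begin{proposition}[lower bound]\label{prop:lower}
Every walk of signotopes from $s_G$ to $v_G$ flips at least $\VC(G)$ different triples outside $D$.
\end{proposition}
\begin{proof}
For each flipped triple outside $D$ that meets a block, select one vertex whose block it meets. For an edge $e=uw$,
Lemma~\ref{lem:edge} gives a flipped triple outside $D$ that lies in $A_e$. It meets $X_u$ or $X_w$ and no other
block, so $u$ or $w$ is selected. The selected vertices therefore cover all edges.
\end{proof}

\begin{proposition}[upper bound]\label{prop:upper}
If $C$ is a vertex cover of $G$, then $\dB(s_G,v_G)\le|D|+2|C|$.
\end{proposition}
\begin{proof}
Flip the blocks $X_u$ with $u\in C$, one after another, in $s_G$ and in $v_G$. By Lemma~\ref{lem:ties} this gives two
walks of signotopes, each of length $|C|$. Their ends $s_C$ and $v_C$ still differ exactly on $D$. Define a height
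function $g$ by
\[
g(u^{\pm1})=0,\qquad g(p_e)=1,\qquad g(u^0)=\begin{cases}4&\text{if }u\in C,\\-1&\text{if }u\notin C.\end{cases}
\]
The abscissae $a<b<c$ of a tie are equally spaced, so $\Delta_{abc}g$ has the sign of $g(a)-2g(b)+g(c)$. On the block
$X_u$ this number is $-8$ if $u\in C$ and $2$ otherwise. On an outer spoke it is $-2$. On a middle spoke it is at
least $4-2-1>0$, because $C$ contains an endpoint of the edge.

These are the signs of $s_C$ and $v_C$ on the ties. So for small $\varepsilon>0$ the functions $f+\varepsilon g$ and
$f'+\varepsilon g$ have no ties, and their resolutions are $s_C$ and $v_C$. Lemma~\ref{lem:line} gives
$\dB(s_C,v_C)=|D|$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The two propositions and~\eqref{eq:count} give $\dB(s_G,v_G)=|D|+2\VC(G)$. Relabel $S$ by $[m]$ in increasing order,
compute reduced words with sign maps $s_G$ and $v_G$, and apply Theorem~\ref{thm:classical}(a).
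\end{proof}

\begin{proof}[Proof of Theorem B]
As in~\cite{Marc}, the objects are given by their sign maps or by an encoding that can be converted to and from sign
maps in polynomial time, such as words or lists of tiles. By Theorem~\ref{thm:classical}(a),(b), the four problems are
then equivalent. The choice $K=|D|+2k$ reduces the NP-complete question whether $\VC(G)\le k$~\cite{Karp} to them.
Distances are at most $2\binom m3$ by Theorem~\ref{thm:classical}(c), so a shortest walk is a polynomial certificate.
Finally, the excess is $2\VC(G)$, and for some $\eta>0$ it is NP-hard to approximate $\VC(G)$ within a factor
$1+\eta$~\cite{AK}.
\end{proof}

\part{Oriented matroids and higher Bruhat orders}\label{part:two}

\section{Chirotopes and the positive fibre}

A sign map $\chi$ of rank $r$ on $\Omega$ is a (uniform) \emph{chirotope} if, for every $(r-2)$-set $R$ and all
$a<b<c<d$ outside $R$, the signs
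\begin{equation}\tag{GP}
\chi(Rab)\chi(Rcd),\qquad-\chi(Rac)\chi(Rbd),\qquad\chi(Rad)\chi(Rbc)
\end{equation}
are not all equal. Here $Rab$ is the set $R\cup\{a,b\}$. This is the usual three-term
axiom~\cite[Thm.~3.6.2]{BLSWZ}, since the signs that come from sorting tuples are common to the three products. It is
inherited by restrictions to subsets of $\Omega$, and by the maps $T\mapsto\chi(N\cup T)$ on $\Omega\setminus N$.

A uniform oriented matroid is a pair $\{\chi,-\chi\}$. So the mutation distance of $\chi$ and $\psi$ is the least
length of a walk of chirotopes from $\chi$ to $\psi$ or to $-\psi$. By~\eqref{eq:count},
\begin{equation}\label{eq:neg}
\text{a walk from $\chi$ to $-\psi$ has length at least }\tbinom{|\Omega|}r-|D(\chi,\psi)|.
\end{equation}

For a sign map $s$ on $S$, let $Fs$ be its extension to $S\cup\{\infty\}$ that is $+$ on all sets containing the new
largest element $\infty$. In rank $3$ this adds the line at infinity to a wiring diagram.

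\begin{proposition}[positive fibre; cf.~\cite{KV,Ziegler,FW}]\label{prop:fibre}
If $s$ is a signotope, then $Fs$ is both a signotope and a chirotope. If $Fs$ is a chirotope, then $s$ is a
signotope.
\end{proposition}
\begin{proof}
A sign map $s$ is a signotope exactly when no packet has an alternating subsequence of length three. Equivalently,
$s(Rab)$, $-s(Rac)$, $s(Rbc)$ are never all equal for $a<b<c$ outside $R$. This is (GP) for $Fs$ with $d=\infty$,
which proves the second claim.

Now let $s$ be a signotope. The new packets of $\chi=Fs$ have the form $(\pm,+,\dots,+)$, so $\chi$ is a signotope.
Fix $R$, and for $a<b$ outside $R$ draw an arc $a\to b$ or $b\to a$ according as $\chi(Rab)$ is $+$ or $-$. By the
condition above this tournament has no directed triangle. Hence $\chi(Rab)=\sgn(t_b-t_a)$ for some distinct reals
$t_a$, and (GP) follows from
\[
(t_b-t_a)(t_d-t_c)-(t_c-t_a)(t_d-t_b)+(t_d-t_a)(t_c-t_b)=0.\qedhere
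\]
\end{proof}

In particular, $F$ and its iterates turn walks of signotopes into walks of chirotopes of the same length.

\section{Rank three}

\begin{proposition}[lower bound for chirotopes]\label{prop:lowerchi}
Every walk of chirotopes from $Fs_G$ to $Fv_G$ flips at least $\VC(G)$ different triples outside $D$.
\end{proposition}
\begin{proof}
Let $e=uw$ be an edge. We claim that some triple in $A_e\cup\{\infty\}$ outside $D$ is flipped. This is clear if a
triple of this set containing $\infty$ is flipped. Otherwise Proposition~\ref{prop:fibre} shows that the restriction
of the walk to $A_e$ consists of signotopes, and Lemma~\ref{lem:edge} applies. The flipped triple meets $X_u$ or $X_w$
and no other block, so we can select a vertex cover as in Proposition~\ref{prop:lower}.
\end{proof}

\begin{theorem}\label{thm:three}
If $n\ge3$, the mutation distance of $Fs_G$ and $Fv_G$ is $|D|+2\VC(G)$.
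\end{theorem}
\begin{proof}
By Propositions~\ref{prop:upper} and~\ref{prop:lowerchi} and~\eqref{eq:count}, this is the length of a shortest walk
from $Fs_G$ to $Fv_G$. Walks to $-Fv_G$ are longer by~\eqref{eq:neg}, because $m\ge3n\ge9$ gives
\[
2|D|+2\VC(G)\le2|D|+2n=n(6m-52)+12m\le2m^2-\tfrac{16}3m<\tbinom{m+1}3 .
\]
The two sides of the last inequality differ by $\frac m6(m^2-12m+31)$.
\end{proof}

The next bound serves only to place $\DIST_3$ in NP. Its proof is the one in~\cite{Marc}, with the last step due to
Roudneff and Sturmfels~\cite{RS}.

\begin{proposition}[diameter]\label{prop:diam}
Any two chirotopes of rank $3$ on $M\ge4$ elements are joined by a walk of chirotopes of length at most $5\binom M3$.
\end{proposition}
\begin{proof}
Reorientations and relabellings preserve walks and realizability. Every uniform chirotope of rank $2$ can be made
constant by these operations~\cite{BLSWZ}. Applying this to the contraction by the last element, we can bring any
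chirotope of rank $3$ into the form $Fs$. Then $s$ is a signotope by Proposition~\ref{prop:fibre}. By
Theorem~\ref{thm:classical}(c), $Fs$ is within $\binom M3$ flips of the constant chirotope, which is realized by the
vectors $(1,a,a^2)$. So every chirotope is within $\binom M3$ flips of a realizable one.

Given two realizable chirotopes, perturb their realizations generically. Move the vectors of the first to those of
the second along segments, one vector at a time. No two determinants vanish together. Each determinant is affine
during each of the three moves that affect it, so this takes at most $3\binom M3$ flips.
\end{proof}

\section{Higher ranks}

Fix $r\ge4$. For a finite set $N$ of numbers below $S$, put $\pi(x)=\prod_{z\in N}(x-z)$. If $h$ is a height function
on $S$, we regard $\pi h$ as a height function on $N\cup S$ that vanishes on $N$. Repeated use of~\eqref{eq:key} gives
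\begin{equation}\label{eq:lift}
\Delta_{N\cup T}(\pi h)=\Delta_Th\qquad\text{for every triple }T\subseteq S .
\end{equation}

\begin{lemma}[the lift]\label{lem:lift}
One can find in polynomial time a set $N$ of $r-3$ negative integers such that the ties of $\pi f$ and of $\pi f'$ in
rank $r$ are exactly the sets $N\cup T$, where $T$ is a block or a spoke. Both functions are tame.
\end{lemma}
\begin{proof}
Tameness follows from the description of the ties, as two blocks or spokes share at most one point. We build $N$ one
element at a time, starting from $N=\emptyset$ and Lemma~\ref{lem:config}. Suppose that the description holds in rank
$k=|N|+3$, let $h$ be $\pi f$ or $\pi f'$, and add a number $z$ below $N\cup S$. By~\eqref{eq:key}, a set $X\cup\{z\}$
is a tie of $(x-z)h$ exactly when $X$ is a tie of $h$.

For a $(k+1)$-set $Q\subseteq N\cup S$, the number $\Delta_Q((x-z)h)$ is an affine function of $z$. It is not
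identically zero, by~\eqref{eq:key} and the tameness of $h$. So each $Q$ rules out at most one value of $z$ for each
of the two functions $h$. We find a negative integer $z$ that avoids these polynomially many values by trial.
\end{proof}

Let $\hat s$ and $\hat v$ be the resolutions of $\pi f$ and $\pi f'$ that give each tie $N\cup T$ the sign
$s_G(T)=v_G(T)$. They are signotopes of rank $r$ on $M=m+r-3$ elements. By~\eqref{eq:lift},
\begin{equation}\label{eq:minor}
\hat s(N\cup T)=s_G(T),\qquad\hat v(N\cup T)=v_G(T)\qquad\text{for every triple }T\subseteq S .
\end{equation}
Put $\hat D=D(\hat s,\hat v)$. Applying $F$ a total of $M$ times gives chirotopes $F^M\hat s$ and $F^M\hat v$ on $2M$
elements, which also differ exactly on $\hat D$.

\begin{theorem}\label{thm:higher}
Both $\dB(\hat s,\hat v)$ and the mutation distance of $F^M\hat s$ and $F^M\hat v$ equal $|\hat D|+2\VC(G)$.
\end{theorem}
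\begin{proof}
\emph{Upper bound.} Let $C$ be a minimum vertex cover and take $g$ from Proposition~\ref{prop:upper}. Flip the ties
$N\cup X_u$ with $u\in C$ in both $\hat s$ and $\hat v$, as Lemma~\ref{lem:ties} allows. By~\eqref{eq:lift}, for small
$\varepsilon>0$ the functions $\pi f+\varepsilon\pi g$ and $\pi f'+\varepsilon\pi g$ have no ties, and their
resolutions are the two resulting signotopes. Lemma~\ref{lem:line} now gives a walk of signotopes from $\hat s$ to
$\hat v$ of length $|\hat D|+2|C|$. Its image under $F^M$ is a walk of chirotopes.

\emph{Lower bound.} Take a walk of chirotopes from $F^M\hat s$ to $F^M\hat v$, and let $\infty$ be one of the $M$
added elements. Replace each term $\chi$ by the chirotope $T\mapsto\chi(N\cup T)$ of rank $3$ on $S\cup\{\infty\}$.
By~\eqref{eq:minor} this gives a walk from $Fs_G$ to $Fv_G$. By Proposition~\ref{prop:lowerchi}, the original walk
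flips at least $\VC(G)$ sets $N\cup T$ with $T\notin D$. These sets lie outside $\hat D$, so by~\eqref{eq:count} the
walk has length at least $|\hat D|+2\VC(G)$. This applies in particular to the image under $F^M$ of any walk of
signotopes from $\hat s$ to $\hat v$.

It remains to consider walks to $-F^M\hat v$. The $n$ sets $N\cup X_u$ lie outside $\hat D$, so
$\binom{2M}r\ge2\binom Mr\ge2|\hat D|+2n$. By~\eqref{eq:neg}, such walks have length at least $|\hat D|+2n$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The first statement is Theorem~\ref{thm:three}. For fixed $r$, all the sign maps above are computed in polynomial
time. Given an instance $(G,k)$ of \textsc{Vertex Cover} with $n\ge3$ and $k\le n$, put $K=|D|+2k$ in rank $3$ and
$K=|\hat D|+2k$ in rank $r\ge4$. This bound is polynomial in $n$. Theorem~A and Theorems~\ref{thm:three}
and~\ref{thm:higher} thus give all the hardness claims in rank $r$, even for unary $K$.

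In fixed rank, each step of a walk can be checked in polynomial time. A shortest walk in a yes-instance has polynomial
length if $K$ is unary. For binary $K$ the same holds in higher Bruhat orders by Theorem~\ref{thm:classical}(c), and
for $\DIST_3$ by Proposition~\ref{prop:diam}. This proves the claims of membership in NP.

Finally, the dual chirotope is given by $\chi^*(\Omega\setminus X)=\pm\chi(X)$, with a sign that depends only on $X$
and is easy to compute~\cite[Ch.~3]{BLSWZ}. Duality is therefore a polynomial-time isomorphism
$\G_{M,r}\cong\G_{M,M-r}$, which gives the statements in corank $r$.
\end{proof}

\part*{Concluding remarks}

\section{Remarks and open problems}

\begin{enumerate}
\item \emph{Approximation in higher rank.} The formula of Theorem~\ref{thm:higher} is exact. So the inapproximability
of the excess in Theorem~B holds, with the same $\eta$, in $B(M,k)$ for every fixed $k\ge2$.
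\item \emph{Questions left open.} Marc~\cite{Marc} asks whether pairs with excess $0$ can be recognized in polynomial
time, and whether $\DIST_r$ with binary $K$ belongs to NP for $r\ge4$. The present argument settles neither question.
\end{enumerate}

\end{document}
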